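# Sharp Thresholds for Pinning and Dragging Vortices by Weak Localized Impurities in Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vortices in a harmonically trapped two-dimensional condensate, each held by a weak Gaussian laser beam whose width is comparable to the healing length. We work with the full Gross-Pitaevskii equation in the Thomas-Fermi limit. It is proved that the beams carry any fixed number of vortices across the cloud as long as each beam velocity differs from the local precession velocity by less than an explicit critical speed, and that a vortex is lost if this speed is exceeded. For beams at rest, this gives the sharp pinning threshold and the nonlinear stability of the pinned state. The criterion also determines the critical ramp time for straight dragging, and shows that the fastest transport follows a spiral.

## I. INTRODUCTION

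The pinning of vortices by defects governs critical currents in superconductors and is thought to underlie the glitches of neutron stars. In Bose-Einstein condensates the defects can be made of light [1], and so they can be moved. Davis *et al.* [2] studied one vortex and one Gaussian beam in a harmonic trap by numerical solution of the Gross-Pitaevskii equation (GPE). They found a threshold for pinning, set by a saddle-node bifurcation, and a minimal ramp time for dragging. Such transport has since been realized experimentally and simulated for several vortices [3].

Later work has concentrated on the speed at which a vortex depins. Stockdale, Reeves and Davis [4] estimated it for wide obstacles in a hydrodynamic approximation. Liu *et al.* [5] fitted an empirical formula to simulations of obstacles of the size of the core. The usual heuristic is that the vortex escapes when the Magnus force exceeds the largest pinning force (see, e.g., [6]). On the rigorous side, pinning by a weak static potential has been analyzed for magnetic vortices [7]. Vortex motion under the GPE has been derived for uniform backgrounds [8,9] and for backgrounds that vary slowly on the scale of the core [10,11]. To our knowledge, no theorem shows that a moving impurity of core size transports a GPE vortex, or determines when it fails to.

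In the present work we prove both for weak beams. Let the beams have height $\delta$, width $w$ and positions $\mathbf r_j(t)$. Let the trap strength be $\Omega$ and the vortex charges $d_j=\pm1$. The vortices follow the beams if

$$|\dot{\mathbf r}_j-\mathbf v_{\rm pr}|<v_{\rm cr}\quad\text{for all }j\text{ and }t,\tag{1}$$

and a vortex is lost if (1) is violated, in each case by an arbitrarily small fixed relative margin. Here

$$\mathbf v_{\rm pr}=d_j\frac{\Omega^2\ln(2/\Omega)}{2\rho_0}\,\mathbf r_j^\perp,\qquad v_{\rm cr}=\frac{\delta}{\sqrt{\rho_0}}K\!\Big(\frac{\rho_0w^2}{2}\Big),\qquad K(t)=\sqrt2\,t\max_r\partial_r\big(e^{t\Delta}f^2\big),\tag{2}$$

where $\rho_0$ is the Thomas-Fermi density at the beam and $f$ is the profile of a free vortex. The velocity $\mathbf v_{\rm pr}$ is the known precession velocity [12]. No vortex ansatz is imposed on the evolution, and sound emission is included.

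We use the density factorization of [13], the coercivity theorem of Gravejat, Pacherie and Smets [14], and the modulated-energy strategy of [8,11]. The new ingredient is a functional that moves and dilates with the cores. It controls their positions to a small fraction of a healing length during a journey across the whole cloud.

Section II sets up the model. Section III treats the pinning force, the energy near a vortex state, and stationary pinning. Section IV treats dragging and loss. Section V summarizes the results and their limits.

## II. SETUP

In the units of [2], with chemical potential one, the GPE reads

$$iu_t=-\tfrac12\Delta u+|u|^2u+\Big(\tfrac12\Omega^2|\mathbf r|^2+\delta\sum_{j=1}^Ne^{-|\mathbf r-\mathbf r_j(t)|^2/w^2}\Big)u.\tag{3}$$

It is globally well posed in $\Sigma=\{u\in H^1:|\mathbf r|u\in L^2\}$ [15]. Put

$$R=\sqrt2/\Omega,\quad \varepsilon=\Omega/2,\quad \Lambda=\ln(1/\varepsilon),\quad x=\mathbf r/R,\quad s=\varepsilon ct,\quad \mathbf r_j=Ra_j(s).$$

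Thus $c$ is the scale of the beam speeds, and $0\le s\le1$. Fix $N$, $w$, the charges and a number $M\ge1$. We assume throughout that

$$\|a_j\|_{C^3}\le M,\quad |a_j|\le1-\tfrac1M,\quad |a_j-a_k|\ge\tfrac1M\ (j\ne k),\quad 0<c\le M\delta,\quad \kappa:=\frac{\varepsilon\Lambda}{\delta}\le M.\tag{4}$$

The small parameter is

$$\beta=\delta+\frac{c^2\Lambda}{\delta}+\frac{\varepsilon}{\delta}\ \ge2\sqrt\varepsilon.\tag{5}$$

For speeds near the critical one, $c\sim\delta$, this covers the whole range $\varepsilon\Lambda\lesssim\delta\ll1/\Lambda$. It also covers a fixed small $\delta$ in an arbitrarily large cloud, provided $c^2\ll\delta/\Lambda$. Implicit constants depend only on $N,w,M$ and on the fixed numbers $\theta,L$ introduced below. We write $x^\perp=(-x_2,x_1)$ and $J(\psi)=\operatorname{Im}(\bar\psi\nabla\psi)$.

**Background.** Let $\eta>0$ be the ground state, $\varepsilon^2\Delta\eta=(\eta^2+|x|^2-1)\eta$, and set $\rho=\eta^2$ and $\rho_0=(1-|x|^2)_+$. We use the known estimates [16]

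$$\begin{aligned}&\rho\asymp\rho_0+\varepsilon^{2/3},\qquad |\rho-\rho_0|\lesssim\varepsilon^2(\rho_0+\varepsilon^{2/3})^{-2}&&(|x|\le1),\\ &\rho\lesssim\varepsilon^{2/3}e^{-(|x|-1)/(C\varepsilon^{2/3})}&&(|x|\ge1),\end{aligned}\tag{6}$$

and $\rho=\rho_0+O(\varepsilon^2)$ in every $C^k$ norm on compact subsets of the unit disc. The bounds on $\rho-\rho_0$ follow from the two-sided bound by applying the maximum principle to $\eta-\sqrt{\rho_0}$ and its derivatives.

With $u=\eta\psi e^{-it}$ [13], Eq. (3) becomes

$$i\frac c\varepsilon\rho\,\partial_s\psi=(E+\delta P[W])'(\psi),\qquad W=\sum_je^{-|x-a_j|^2/2\varepsilon^2w^2},\tag{7}$$

where the prime on a functional is its real $L^2$ gradient and

$$E(\psi)=\int\frac\rho2|\nabla\psi|^2+\frac{\rho^2}{4\varepsilon^2}(1-|\psi|^2)^2,\qquad P[k](\psi)=\frac1{2\varepsilon^2}\int\rho\,k\,(|\psi|^2-1).\tag{8}$$

**Vortex states.** The free vortex is $V=f(|x|)e^{i\arg x}$, where $\Delta V+(1-|V|^2)V=0$. We have $f'>0$, $f=Cr(1-r^2/8+\dots)$ near zero, and $1-f^2=r^{-2}+O(r^{-4})$ at infinity; both expansions can be differentiated [17].

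Let $\sigma=1/(10M)$, and let $\zeta$ be a radial cutoff equal to one on $B_\sigma$ and supported in $B_{2\sigma}$. Let $\tilde\rho$ interpolate radially between $\rho$ on $|x|\le1-4\sigma$ and $\rho_0$ on $|x|\ge1-3\sigma$. By (6),

$$|\rho-\tilde\rho|\lesssim\rho,\qquad\int|\rho-\tilde\rho|\lesssim\varepsilon^{4/3}.\tag{9}$$

For $|y|\le1-9\sigma$, let $\Phi^y$ be $\arg(x-y)$ plus the single-valued finite-energy correction for which

$$\int\tilde\rho\,\nabla\Phi^y\cdot\nabla\omega=0\quad\text{for all }\omega\in W^{1,4}.\tag{10}$$

The correction exists by the Lax-Milgram lemma. Near $y$ it equals $-\frac12\nabla\ln\rho(y)\cdot(x-y)^\perp\ln|x-y|$ plus a remainder in every $W^{2,p}$, $p<\infty$. Its gradient and Hessian are therefore $O(|\ln r|)$ and $O(|\ln r|/r)$, where $r=|x-y|$. The same holds for its $y$-derivatives at fixed $x-y$.

Near the edge, write $\Phi^y=\arg x+\Phi_1$. The angular derivatives of $\Phi_1$ solve the same equation, so they are bounded by the maximum principle. Integrating the equation inward from the edge gives $\partial_{|x|}\Phi_1=O(\tilde\rho)$. Hence $\Phi_1$ and its $y$-derivatives are Lipschitz up to the edge. We normalize $\Phi_1$ to have mean zero on $|x|=1-\sigma$ and continue it as a constant along rays outside the disc.

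For vortex positions $z=(z_1,\dots,z_N)$, put $\rho_j=\rho(z_j)$ and

$$Q_z=Fe^{i\Phi_z},\qquad\Phi_z=\sum_jd_j\Phi^{z_j},\qquad F=1-\sum_j\zeta(x-z_j)\Big[1-f\Big(\frac{\sqrt{\rho_j}\,|x-z_j|}\varepsilon\Big)\Big].\tag{11}$$

In spatial estimates, $r$ denotes the distance to the nearest vortex. We measure the distance of $\psi$ from $Q_z$ by

$$\mathcal N(\psi,z)^2=\min\Big\{E(v)+\|\nabla g\|_2^2:\ \psi=Q_zv+g,\ \ g\in H^1_0\big(\textstyle\bigcup_jB_\varepsilon(z_j)\big)\Big\}.\tag{12}$$

So $v$ carries the sound and $g$ the deformation of the cores. By weak compactness the minimum is attained and is weakly lower semicontinuous. It is continuous in $(u,z)$, since a small change of either can be absorbed into $g$ near the centers and into $v$ elsewhere.

For an optimal pair $(v,g)$ with $\mathcal N\le1$, and any function $k$, the Sobolev and Cauchy-Schwarz inequalities give

$$\begin{gathered}\|\rho(|\psi|^2-F^2)\|_2+\|\rho(1-|v|^2)\|_2+\|g\|_2\lesssim\varepsilon\mathcal N,\\ \int k^2|v|^2\le\|k\|_2^2+C\varepsilon\mathcal N\|k^2/\rho\|_2.\end{gathered}\tag{13}$$

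Comparing densities shows that, for small $\nu$ and $|z-z'|\lesssim\varepsilon$,

$$\mathcal N(\psi,z),\ \mathcal N(\psi,z')\le\nu\quad\Longrightarrow\quad|z-z'|\lesssim\varepsilon\nu.\tag{14}$$

## III. THE STATIC PICTURE: PINNING FORCE, ENERGY AND PINNED STATES

### A. The pinning force

Write $n=f^2$. For a vortex at offset $\xi$ from a beam, in a background of density $\varrho$, define

$$U(\varrho,\xi)=\frac\varrho2\int e^{-|y|^2/2w^2}\big[n(\sqrt\varrho\,|y-\xi|)-1\big]dy=\pi\varrho w^2\big[(e^{t\Delta}n)(\sqrt\varrho\,|\xi|)-1\big],\quad t=\frac{\varrho w^2}2.\tag{15}$$

If $|z-a|\lesssim\varepsilon$, then (13) gives

$$P[W](\psi)=\sum_jU\Big(\rho_0(a_j),\frac{z_j-a_j}\varepsilon\Big)+O(\mathcal N+\varepsilon).\tag{16}$$

A single threshold exists because the pinning force has a single hump.

**Lemma 1.** *For every $t>0$, the function $q=\partial_re^{t\Delta}n$ is positive for $r>0$. Its derivative has exactly one zero on $[0,\infty)$, and this zero is simple.*

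*Proof.* In this proof a dot denotes $r\,d/dr$. For $p=\dot f/f>0$, the profile equation gives

$$\dot p=1-p^2-r^2(1-n),\qquad\ddot p=2(1-p)\dot p+2(r^2np+p^2-1).$$

Near zero, $\dot p<0$. At a first zero of $\dot p$ the last bracket would be nonnegative. It increases while $\dot p\ge0$, so $\dot p$ would stay positive afterwards and $f$ would be unbounded. Hence $\mu=-\dot p/p>0$.

Put $y=\ddot n/\dot n=2p-\mu$ and $Z=p\dot y/2$. Then

$$Z=r^2np-r^2(1-n)-\tfrac12\mu^2p,$$
$$\dot Z=r^2np(4+y)-2r^2(1-n)+\mu p(2\mu p+\dot y)+\tfrac12\mu^3p.$$

If $y\ge0$ and $Z\ge0$ at some point, then $\dot Z>0$ there. Both inequalities then persist, and $n$ is unbounded, which is false. So $\dot y<0$ wherever $y\ge0$. Now $y(0)=2$ and $rn''/n'=y-1$. It follows that for each $\alpha\in(-1,0)$, the function $rn''-\alpha n'$ changes sign at most once, from positive to negative.

The function $q$ is obtained from $n'>0$ through the kernel $(2t)^{-1}e^{-(r^2+r'^2)/4t}I_1(rr'/2t)$, with measure $r'dr'$. It solves $q_t=q''+q'/r-q/r^2$. By scaling, the same kernel maps $rn''$ to $rq'+2tq_t$. Since $xI_1'(x)/I_1(x)$ increases, the kernel is totally positive of order two and preserves the single sign change [18]. Thus, for $G=(rq'+2tq_t)/q$ and $\alpha\in(-1,0)$, the inequality $G(r_1)\le\alpha$ implies $G(r)\le\alpha$ for all $r>r_1$.

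Since $I_1(x)/x$ increases, $q'>0$ on $[0,\sqrt{2t}]$. Moreover,

$$\big(re^{r^2/4t}q'\big)'=\frac{re^{r^2/4t}q}{2t}\Big(G+\frac{2t}{r^2}\Big).$$

Suppose the last bracket is nonpositive at some $r_1>\sqrt{2t}$. Taking $\alpha=-2t/r_1^2$ shows that it is negative for all $r>r_1$. So $re^{r^2/4t}q'$ starts positive at $\sqrt{2t}$, and once it stops increasing it has a strictly negative derivative. It must vanish somewhere, because $q\to0$. $\square$

Let $T_c(\varrho)=\max_\xi|\nabla_\xi U|=\pi\varrho^{3/2}w^2\max q$. The trap and the Magnus force will be shown to tilt $U$ by

$$T_j(s)=\pi\Big[\kappa\nabla\rho_0(a_j)-\frac c\delta\,d_j\,\rho_0(a_j)\,a_j'^\perp\Big].\tag{17}$$

In the original units, $|T_j|/T_c=|\dot{\mathbf r}_j-\mathbf v_{\rm pr}|/v_{\rm cr}$. Here and below $T_c$ is evaluated at $\rho_0(a_j)$.

The Hessian of $U$ has eigenvalues $\partial_{|\xi|}^2U$ and $\partial_{|\xi|}U/|\xi|$. By Lemma 1, for $|T|<T_c$ the function $U+T\cdot\xi$ has exactly one local minimum, which is nondegenerate. For $T\ne0$ it also has one saddle. The two merge at $|T|=T_c$, and no critical point exists beyond. This is the reduced counterpart of the saddle-node found in [2].

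### B. The energy near a vortex state

The pinning energy can be as small as $\varepsilon\Lambda$, so we need energy expansions with error $O(\varepsilon)$. The first lemma is a local form of a decomposition of Gérard [19].

**Lemma 2.** *On any fixed compact subset of the unit disc, if $E(v)$ is small, then $J(v)$ is a gradient plus a remainder with $L^1$ norm $\lesssim\varepsilon E(v)$. The same holds on the plane with $\rho=\varepsilon=1$. For smooth $\chi$ supported in $|x|\le1-4\sigma$ and small $\mathcal N$,*

$$\Pi_\chi(\psi):=-\frac12\int\nabla^\perp\chi\cdot J(\psi)=\pi\sum_jd_j\chi(z_j)+O\big(\varepsilon^2\Lambda^2+\varepsilon\sqrt\Lambda\,\mathcal N\big).\tag{18}$$

*Proof.* Let $v_\varepsilon$ be the mollification of $v$ at scale $\varepsilon$. Poincaré's inequality gives, locally,

$$\|1-|v_\varepsilon|\|_\infty+\varepsilon^{-1}\|1-|v_\varepsilon|\|_2+\varepsilon^{-1}\|v-v_\varepsilon\|_2\lesssim E(v)^{1/2}.$$

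So $v_\varepsilon=|v_\varepsilon|e^{i\vartheta}$. The first claim now follows from

$$J(v)=\nabla\big[\vartheta+\operatorname{Im}(\bar v_\varepsilon v)\big]+(1-|v_\varepsilon|^{-2})J(v_\varepsilon)+\operatorname{Im}\big[(\bar v-\bar v_\varepsilon)\nabla(v+v_\varepsilon)\big].$$

Next, $\|J(\psi)-J(Q_zv)\|_1\lesssim\varepsilon\mathcal N$, and

$$J(Q_zv)=F^2\nabla\Phi_z+F^2(|v|^2-1)\nabla\Phi_z+(F^2-1)J(v)+J(v).$$

By (13) and the first claim, the last three terms contribute $O(\varepsilon\sqrt\Lambda\,\mathcal N)$ to $\Pi_\chi$. The first term gives the sum in (18) up to $O(\varepsilon^2\Lambda^2)$, because the $1/r$ part of $(1-F^2)\nabla\Phi_z$ has zero angular average. $\square$

On the plane, let $e(\Psi)=\frac12|\nabla\Psi|^2+\frac14(1-|\Psi|^2)^2$ and $\mathcal E(\Psi)=\lim_{l\to\infty}\int_{B_l}[e(\Psi)-e(V)]$. Define

$$d(\Psi)=\inf_{\alpha,y}\Big(\|e^{-i\alpha}\Psi(\cdot+y)-V\|_H+\big\||\Psi(\cdot+y)|^2-|V|^2\big\|_2\Big),$$

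where $\|k\|_H^2=\int|\nabla(k\bar V)|^2+(1-|V|^2)|\nabla k|^2$. Theorem 1 of [14] states that $\mathcal E(\Psi)\ge C^{-1}d(\Psi)^2$ whenever $d(\Psi)$ is below a universal constant.

Let $\mathcal N_0(\Psi,y)$ be the planar version of (12), with $\rho=\varepsilon=1$, reference state $V(\cdot-y)$, and a core radius in $[\sqrt\sigma,1]$.

**Lemma 3.** *Let $\Psi=Vv+g$, where $g$ is supported in the core and $v$ is a unimodular constant outside a bounded set. Suppose that $\nu_0^2=\int e(v)+\|\nabla g\|_2^2$ is small. Then $\mathcal E(\Psi)\lesssim\nu_0^2$. Moreover, there is $y$ with $|y|\lesssim\nu_0$ and $\mathcal N_0(\Psi,y)^2\lesssim\mathcal E(\Psi)$.*

*Proof.* Since $V$ is a critical point, adding $g$ changes $\mathcal E$ by $O(\nu_0^2)$. Also

$$\mathcal E(Vv)=\int\tfrac12f^2|\nabla v|^2+\tfrac14f^4(1-|v|^2)^2+f^2\nabla\arg x\cdot J(v).$$

The field $f^2\nabla\arg x$ is bounded and divergence free, so Lemma 2 gives the upper bound.

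Take $\alpha$ to be the argument of the mean of $v$ over $B_1$. The inequalities of Poincaré and Hardy, the latter in the form $\int(1+|x|)^{-4}|k|^2\lesssim\int|\nabla k|^2+\int_{B_1}|k|^2$, give $d(\Psi)\lesssim\nu_0$.

Now choose $(\alpha,y)$ nearly optimal in $d(\Psi)$. Comparing densities gives $|y|\lesssim\nu_0$. Put $k=e^{-i\alpha}\Psi(\cdot+y)-V$, and let $\zeta_0$ vanish near zero and equal one outside the core. By the same inequalities, $V+k=V(1+\zeta_0k/V)+(1-\zeta_0)k$ is a decomposition of size $\lesssim d(\Psi)$. The theorem of [14] finishes the proof. $\square$

Both the energy and the rate of change of our functional will have the form

$$\mathcal I(\psi)=\int\tfrac12A(\nabla\psi,\nabla\psi)+\frac m{4\varepsilon^2}(1-|\psi|^2)^2+B\cdot J(\psi),\tag{19}$$

where $A$ is a real symmetric matrix field and $A(\nabla\psi,\nabla\psi)=\sum A_{kl}\operatorname{Re}(\partial_k\psi\,\partial_l\bar\psi)$.

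For $\ell\in[\varepsilon^{2/3},\varepsilon^{3/5}]$, let $\mathcal O$ be the complement of the discs $B_\ell(z_j)$. Call a vector field $Y$ *negligible* if $\|Y/\sqrt\rho\|_{L^2(\mathcal O)}\lesssim\varepsilon^{2/3}$ and $\|Y/\rho\|_{L^4(\mathcal O)}\lesssim1$. By (13), such a field satisfies

$$\int_{\mathcal O}|Y||v||\nabla v|\lesssim\varepsilon^{2/3}\mathcal N+\varepsilon^{1/2}\mathcal N^{3/2}.$$

Call $\mathcal I$ *admissible at $z$* if two conditions hold.

1. We have $|A|\lesssim\rho$ and $|m|\lesssim\rho^2$. Near $z_j$, $A=A_jI+O(r+\varepsilon)$ and $m=A_j\rho_j+O(r+\varepsilon)$ for a number $A_j$. The field $B$ is supported in $|x|\le2$ and is $O(\rho)$, apart from logarithmic singularities at points within $O(\varepsilon)$ of the $z_j$.
2. For every such $\ell$, the field $A\nabla\Phi_z+B$ equals $\nabla^\perp S$ plus a negligible field in $\mathcal O$. Here $S$ vanishes outside the unit disc, $|\nabla S|\lesssim\tilde\rho/r$, and the tangential derivative of $S$ on each $\partial B_\ell(z_j)$ is $O(\Lambda)$.

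By (9) and (10), $E$ is admissible, with $\nabla^\perp S=\tilde\rho\nabla\Phi_z$ and $A_j=\rho_j$.

**Proposition 4.** *Let $\mathcal I$ be admissible at $z$ and let $\gamma>0$. If $\mathcal N=\mathcal N(\psi,z)$ and $\varepsilon$ are small enough, there are a radius $\ell$ and planar functions $\Psi_j$ as in Lemma 3, with $\nu_0\lesssim\mathcal N$, such that*

$$\mathcal I(\psi)-\mathcal I(Q_z)=\sum_jA_j\mathcal E(\Psi_j)+\int_{\mathcal O}\Big[\frac{F^2}2A(\nabla v,\nabla v)+\frac{mF^4}{4\varepsilon^2}(1-|v|^2)^2\Big]+\mathcal R,\tag{20}$$

*with $|\mathcal R|\le\gamma\mathcal N^2+\varepsilon$. In particular, $|\mathcal I(\psi)-\mathcal I(Q_z)|\lesssim\mathcal N^2+\varepsilon$.*

*Proof. Step 1: the planar functions.* The allowed range of $\ell$ has logarithmic length $\Lambda/15$. So for some $\ell$,

$$\sum_j\ell\oint_{\partial B_\ell(z_j)}\big[|\nabla v|^2+\varepsilon^{-2}(1-|v|^2)^2\big]\lesssim\mathcal N^2/\Lambda.$$

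On these circles $|v|$ is close to one and $v$ has a single-valued phase $\vartheta$. Define $v_j=v$ in $B_\ell(z_j)$. Outside, interpolate the modulus linearly to one over a distance $\varepsilon$, and the phase linearly to its mean over a distance $\ell$. The exterior part of $v_j$ has energy $\lesssim\mathcal N^2/\Lambda$.

Put $V_j=f(\sqrt{\rho_j}\,|x-z_j|/\varepsilon)e^{id_j\arg(x-z_j)}$ and $\Theta_j=\Phi_z-d_j\arg(x-z_j)$. Let $\Psi_j$ be $V_jv_j+e^{-i\Theta_j}g\,1_{B_\varepsilon(z_j)}$, written in the variable $\sqrt{\rho_j}(x-z_j)/\varepsilon$ and conjugated if $d_j=-1$.

*Step 2: the outer region.* In $\mathcal O$ we have $\psi=Q_zv$. The difference of the integrands in (19) is the bracket in (20) plus

$$F^2(A\nabla\Phi_z+B)\cdot J(v)+FA\nabla F\cdot\operatorname{Re}(\bar v\nabla v)+\tfrac12(|v|^2-1)H,\tag{21}$$

where

$$H=A(\nabla F,\nabla F)+F^2\big[A(\nabla\Phi_z,\nabla\Phi_z)+2B\cdot\nabla\Phi_z-\varepsilon^{-2}m(1-F^2)\big].$$

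By condition 1 the $r^{-2}$ terms of $H$ cancel, leaving $|H|\lesssim\Lambda/r+\varepsilon^2/r^4$ near the vortices. Thus $\|H/\rho\|_{L^2(\mathcal O)}\lesssim\Lambda^{3/2}$, and the last term of (21) contributes $O(\varepsilon\Lambda^{3/2}\mathcal N)$. The fields $FA\nabla F$ and $(1-F^2)(A\nabla\Phi_z+B)$ are $O(\varepsilon^2/r^3)$ and negligible.

It remains to bound $\int_{\mathcal O}\nabla^\perp S\cdot J(v)$. Extend $S$ into the discs with $|\nabla S|\lesssim\Lambda$, which changes the integral by $O(\ell\Lambda\mathcal N)$. Split $S$ by a cutoff at a small fixed distance $\gamma'$ from the edge of the cloud. The piece near the edge is $O(\tilde\rho^2)=O(\gamma'\rho)$. Integrating by parts and using $|\operatorname{curl}J(v)|\le|\nabla v|^2$, we find that it contributes $O(\gamma'\mathcal N^2)$. By Lemma 2, the other piece contributes at most $C_{\gamma'}(\varepsilon/\ell)\mathcal N^2$.

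*Step 3: the discs.* In $B_\ell(z_j)$ put $\tilde\psi=e^{-i\Theta_j}\psi$. The integrand of $\mathcal I(\psi)$ exceeds $A_j[\frac12|\nabla\tilde\psi|^2+\rho_j(1-|\tilde\psi|^2)^2/4\varepsilon^2]$ by

$$\begin{aligned}&\tfrac12(A-A_jI)(\nabla\tilde\psi,\nabla\tilde\psi)+\frac{m-A_j\rho_j}{4\varepsilon^2}(1-|\tilde\psi|^2)^2\\&\quad+(A\nabla\Theta_j+B)\cdot J(\tilde\psi)+\big[\tfrac12A(\nabla\Theta_j,\nabla\Theta_j)+B\cdot\nabla\Theta_j\big]|\tilde\psi|^2.\end{aligned}$$

Subtract the same expression for $V_j$. The factors $A-A_jI$ and $m-A_j\rho_j$ are $O(\ell)$, and the other coefficients are at most logarithmic. Insert $\tilde\psi=V_jv+e^{-i\Theta_j}g$, and use (13) together with $\|\nabla V_j\|_{L^2(B_\ell)}\lesssim\sqrt\Lambda$ and $\|\nabla V_j\|_4^2\lesssim1/\varepsilon$. The difference integrates to $O(\ell\Lambda\mathcal N)$.

So the disc contributes $A_j$ times the part of $\mathcal E(\Psi_j)$ from $r<\ell$, up to this error. The part from $r>\ell$ is expanded as in (21), with constant coefficients. There $J(v_j)=|v_j|^2\nabla\vartheta$, and $\nabla\arg(x-z_j)\cdot\nabla\vartheta$ integrates to zero on circles. That part is therefore $O(\mathcal N^2/\Lambda+\varepsilon^{2/3}\mathcal N+\varepsilon^{1/2}\mathcal N^{3/2})$.

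Altogether,

$$|\mathcal R|\le C\gamma'\mathcal N^2+C_{\gamma'}\big(\mathcal N^2/\Lambda+\varepsilon^{3/5}\Lambda\mathcal N+\varepsilon^{1/2}\mathcal N^{3/2}\big).$$

Choose $\gamma'$ small, apply Young's inequality, and then take $\varepsilon$ small. $\square$

**Proposition 5.** *Suppose that $z$ minimizes $\mathcal N(\psi,\cdot)$ among configurations within distance $\varepsilon$ of $z$. If $\mathcal N$ and $\varepsilon$ are small, then*

$$E(\psi)-E(Q_z)\ge C^{-1}\mathcal N^2-C\varepsilon.\tag{22}$$

*Proof.* Lemma 3 supplies new centers $z_j'$ with $|z_j'-z_j|\lesssim\varepsilon\mathcal N$. It also supplies decompositions $(v_j',g_j')$ of the $\Psi_j$, of squared size $\lesssim\mathcal E(\Psi_j)$. In the variable $x$ they give $\psi=Q_{z'}v'+\sum_je^{i\Theta_j}g_j'$, where

- $v'=\omega v$ in $\mathcal O$, with $\omega=Q_z/Q_{z'}$;
- $v'=\omega v_j'$ in $B_\ell(z_j)$, with $\omega=e^{i\Theta_j}V_j(\cdot+z_j-z_j')/Q_{z'}$.

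The two expressions match, since both equal $\psi/Q_{z'}$ on the circle. The function $\omega$ is bounded. Its energy is $\lesssim(\varepsilon\mathcal N/\ell)^2$ in $\mathcal O$ and $\lesssim\ell^2\Lambda^2$ in the discs, and $\|\nabla\omega\|_4\lesssim1$ on each piece. By (13),

$$\mathcal N^2\le\mathcal N(\psi,z')^2\lesssim\sum_j\mathcal E(\Psi_j)+E(v;\mathcal O)+\varepsilon^{2/3}\mathcal N^2+\varepsilon,$$

where $E(v;\mathcal O)$ is the energy of $v$ in $\mathcal O$. Combine this with (20) for $\mathcal I=E$ and small $\gamma$. $\square$

We also need the values on the states $Q_z$ themselves. Let $B=0$, $|A|\lesssim\rho$ and $|m|\lesssim\rho^2$, with $A$ and $m$ bounded in $C^2$ near the vortices. Then

$$\mathcal I(Q_z)=\frac\pi2\Lambda\sum_j\operatorname{tr}A(z_j)+I_{\rm reg}(z),\qquad|I_{\rm reg}|+|\nabla_zI_{\rm reg}|\lesssim1.\tag{23}$$

To see this, localize with $\zeta(x-z_j)$ and use $x-z_j$ as the variable. A $z$-derivative then falls only on $A$, $m$, $\rho_j$, $\Theta_j$ or the regular far field. The only unbounded contribution comes from $\frac12F^2A(z_j)(\nabla\arg,\nabla\arg)$, and its angular average gives the stated term.

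### C. Pinned states

Given offsets $\xi_j$, put

$$b_j=a_j+\varepsilon\xi_j,\qquad h_j=\frac{z_j-b_j}\varepsilon,\qquad\Gamma_j(h,s)=U(\rho_0(a_j),\xi_j+h)+T_j\cdot h,\tag{24}$$

and $|h|=\max_j|h_j|$. For a fixed $L\ge1$, a *center* of $\psi$ is a minimizer of $\mathcal N(\psi,z)$ over $|h|\le L+2$. Proposition 5 applies to any center with $|h|\le L+1$.

When $|T_j|\le(1-\theta)T_c$, we take $\xi_j$ to be the local minimum of $U+T_j\cdot\xi$. Then there is $r_0\in(0,1)$ such that $\Gamma_j(h,s)-\Gamma_j(0,s)\asymp|h|^2$ for $|h|\le2r_0$.

**Theorem 1 (pinning).** *Let the beams be at rest, fix $\theta\in(0,1)$, and let $\delta+\varepsilon/\delta$ be small enough.*

*(a) If $|T_j|\le(1-\theta)T_c$ for all $j$, then (7) has a stationary solution that locally minimizes $E+\delta P[W]$ and satisfies $\mathcal N^2/\delta+|h|^2\lesssim\delta+\varepsilon/\delta$. Solutions that start near it obey (25) below, with $\beta=\delta+\varepsilon/\delta$, for all times.*

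*(b) If $|T_j|\ge(1+\theta)T_c$ for some $j$, then no stationary solution of (7) has $\mathcal N(\psi,z)^2\le M\delta$ and $|z-a|\le M\varepsilon$.*

*Proof.* Fix a small $\nu\ll r_0$. Minimize $E+\delta P[W]$ over the $\psi$ for which $\mathcal N(\psi,z)\le\nu$ for some $z$ with $|h|\le r_0$. This set is weakly closed in $\Sigma$, and the functional is coercive and weakly lower semicontinuous. So a minimizer exists. By (14), its center has $|h|\le2r_0$.

Comparing with $Q_b$ and using (16), (22) and (23), we get

$$0\ge C^{-1}(\mathcal N^2+\delta|h|^2)-C(\varepsilon+\delta\mathcal N).$$

This gives the stated bound. The minimizer is therefore interior, and hence stationary. For beams at rest, $c$ may be taken arbitrarily small. Stability for all times then follows from Theorem 2, and part (b) from Theorem 3 and (14). $\square$

## IV. THE DYNAMICAL PICTURE: DRAGGING AND LOSS

### A. Vortex dragging

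**Theorem 2 (dragging).** *Assume (4), fix $\theta\in(0,1)$, and suppose that $|T_j(s)|\le(1-\theta)T_c$ for all $j$ and $s$. There are $\beta_0,C>0$ with the following property. Let $\beta\le\beta_0$, and let the initial state satisfy $D_0:=\mathcal N(\psi(0),z)^2/\delta+|h|^2\le\beta_0$ for some $z$. Then for every $s\in[0,1]$ there is $z(s)$ with*

$$\frac{\mathcal N(\psi(s),z(s))^2}\delta+\max_j\Big|\frac{z_j(s)-a_j(s)}\varepsilon-\xi_j(s)\Big|^2\le C(D_0+\beta).\tag{25}$$

The initial state can be $Q_{b(0)}$ or, for a start from rest, the pinned state of Theorem 1.

We construct the modulated energy for arbitrary offsets $\xi_j(s)$ that are bounded in $C^2$. Put

$$\lambda_j=-\frac{b_j'\cdot\nabla\rho(b_j)}{2\rho(b_j)}.$$

The affine field $[\rho(b_j)+\nabla\rho(b_j)\cdot(x-b_j)]b_j'+\lambda_j\rho(b_j)(x-b_j)$ is divergence free. Write it as $\nabla^\perp\chi_j$ with $\chi_j(b_j)=0$. Set $\chi=\sum_j\zeta(x-b_j)\chi_j$ and $X=\nabla^\perp\chi/\rho$. Then

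$$\operatorname{div}(\rho X)=0,\qquad X=b_j'+\lambda_j(x-b_j)+O(|x-b_j|^2).\tag{26}$$

The flow of $X$ carries each core along and dilates it at the rate at which the local healing length changes.

Let $D=\partial_s+X\cdot\nabla$ and $\phi=D\Phi_b$. A translation and a dilation leave $\arg(x-b_j)$ unchanged. Hence $\phi$ is bounded, and $\nabla\phi$ and $\partial_s\phi$ have at most logarithmic singularities at the $b_j$. Let $\hat\phi$ be $\phi$ cut off between $|x|=3/2$ and $|x|=2$. Define

$$\mathcal H=E(\psi)-E(Q_b)+\delta P[W](\psi)+\frac c\varepsilon\Pi_\chi(\psi)+\frac c{2\varepsilon}\int\rho\hat\phi\,(|\psi|^2-1)-\delta\sum_j\Gamma_j(0,s).\tag{27}$$

**Proposition 6.** *Let $\psi$ solve (7). Whenever $\mathcal N=\mathcal N(\psi,z)$ is small and $|h|\le L+1$,*

$$\mathcal H=E(\psi)-E(Q_z)+\delta\sum_j\big[\Gamma_j(h_j,s)-\Gamma_j(0,s)\big]+O\big(\sqrt{\delta\beta}\,\mathcal N+\delta\beta\big),\tag{28}$$

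$$\frac{d\mathcal H}{ds}=\delta\sum_j\big[\partial_s\Gamma_j(h_j,s)-\partial_s\Gamma_j(0,s)+\lambda_jh_j\cdot\nabla\Gamma_j(h_j,s)\big]+O(\mathcal N^2+\delta\beta).\tag{29}$$

*Proof.* Recall that $\delta\beta=\delta^2+c^2\Lambda+\varepsilon$. By (23),

$$E(Q_z)-E(Q_b)=\delta\pi\kappa\sum_j\nabla\rho(b_j)\cdot h_j+O(\varepsilon).$$

Since $\nabla\chi(b_j)=-\rho(b_j)b_j'^\perp$, Eq. (18) shows that $(c/\varepsilon)\Pi_\chi$ supplies the other part of $\delta\sum_jT_j\cdot h_j$. Its error is $O(c\sqrt\Lambda\,\mathcal N+c\varepsilon\Lambda^2)$. By (13), the term with $\hat\phi$ is $O(c\mathcal N+c\varepsilon\Lambda)$. Together with (16), this proves (28).

*The exact derivative.* The flow of $X$ preserves $\rho\,dx$. Differentiating $E+\delta P[W]$ along that flow and using (7), we obtain

$$\frac c\varepsilon\frac d{ds}\Pi_\chi(\psi)=\frac c\varepsilon\Pi_{\partial_s\chi}(\psi)+\mathcal I_X(\psi)+\delta P[X\cdot\nabla W](\psi).\tag{30}$$

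Here $\mathcal I_X$ is (19) with

$$A=-\rho(\nabla X+\nabla X^T),\qquad m=\rho X\cdot\nabla\rho,\qquad B=0.$$

The continuity equation is $(c/2\varepsilon)\rho\,\partial_s|\psi|^2=-\operatorname{div}(\rho J)$. Let $\mathcal I$ have the same $A$ and $m$, but $B=\rho\nabla\hat\phi$. Then

$$\begin{aligned}\frac{d\mathcal H}{ds}={}&\mathcal I(\psi)-\frac d{ds}E(Q_b)+\delta P[DW](\psi)+\frac c\varepsilon\Pi_{\partial_s\chi}(\psi)\\&+\frac c{2\varepsilon}\int\rho\,\partial_s\hat\phi\,(|\psi|^2-1)-\delta\sum_j\partial_s\Gamma_j(0,s).\end{aligned}\tag{31}$$

These identities hold for smooth data and extend to $\Sigma$ by approximation. The integral containing $\partial_s\hat\phi$ is $O(c\mathcal N+c\varepsilon\Lambda^2)$. We treat the other terms in turn.

*Admissibility of $\mathcal I$.* Condition 1 holds by (26), with $A_j=-2\lambda_j\rho_j$. For condition 2, differentiate (10) in $s$ with a test function transported by $X$. This shows that $A\nabla\Phi_b+\tilde\rho\nabla\phi$ is divergence free, with no flux out of any vortex or through the edge. The same is true of

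$$\nabla^\perp S:=A\nabla\Phi_b+\tilde\rho\nabla\phi+\sum_j\frac{A_j}{\rho_j}d_j\,\tilde\rho\,\nabla(\Phi^{z_j}-\Phi^{b_j}).$$

This field differs from $A\nabla\Phi_z+B$ by

$$\sum_jd_j\Big(A-\frac{A_j}{\rho_j}\tilde\rho I\Big)\nabla(\Phi^{z_j}-\Phi^{b_j})+\big(\rho\nabla\hat\phi-\tilde\rho\nabla\phi\big).$$

The sum is $O(\varepsilon\rho/r)$, and the last bracket is controlled by (9). Both are negligible. The bounds on $S$ follow from those on $\Phi^y$ and $\phi$. Proposition 4 therefore gives $\mathcal I(\psi)=\mathcal I(Q_z)+O(\mathcal N^2+\varepsilon)$. The corrector $\hat\phi$ has removed the term linear in the sound field.

*The reference terms.* By (10),

$$\int\rho F^2\nabla\Phi_z\cdot\nabla\hat\phi=\int(\rho-\tilde\rho)\nabla\Phi_z\cdot\nabla\hat\phi+\int\rho(F^2-1)\nabla\Phi_z\cdot\nabla\hat\phi=O(\varepsilon^{4/3}).\tag{32}$$

Indeed, the first integral is bounded by (9). In the second, the singular part $\rho_jd_j(F^2-1)\nabla\arg(x-z_j)$ is divergence free, and the rest gives $O(\varepsilon^2\Lambda^3)$. Thus $\mathcal I(Q_z)=\mathcal I_X(Q_z)+O(\varepsilon)$.

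Next, $\frac d{ds}E(Q_b)=\mathcal I_X(Q_b)+\langle E'(Q_b),DQ_b\rangle$, with $DQ_b=(DF+iF\phi)e^{i\Phi_b}$. The phase part of the pairing is $O(\varepsilon^{4/3})$, as in (32). The amplitude part pairs $DF$ with

$$-\operatorname{div}(\rho\nabla F)+\rho F|\nabla\Phi_b|^2-\varepsilon^{-2}\rho^2F(1-F^2).$$

By the profile equation, this expression is $O((1+|\ln r|)/r)$ near the vortices. By the choice of $\lambda_j$, $D(\sqrt{\rho(b_j)}\,|x-b_j|)=O(r^2)$, so $|DF|\lesssim\varepsilon^2/(r+\varepsilon)$. The amplitude part is thus $O(\varepsilon^2\Lambda^2)$.

Since $\frac12\operatorname{tr}A=X\cdot\nabla\rho$, Eqs. (23) and (26) now give

$$\mathcal I(\psi)-\frac d{ds}E(Q_b)=\delta\pi\kappa\sum_jh_j\cdot\Big(\frac d{ds}+\lambda_j\Big)\nabla\rho(b_j)+O(\mathcal N^2+\varepsilon).$$

*The momentum term.* Differentiating $\chi(b_j)=0$ in $s$, and $X\cdot\nabla\chi=0$ in $x$, gives

$$(\partial_s\chi)(b_j)=0,\qquad(\nabla\partial_s\chi)(b_j)=\Big(\frac d{ds}+\lambda_j\Big)\big[\nabla\chi(b_j)\big].$$

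By (18), this term and the preceding one add up to $\delta\sum_jh_j\cdot(T_j'+\lambda_jT_j)+O(\mathcal N^2+\delta\beta)$.

*The beam term.* Near beam $j$, with $y=(x-a_j)/\varepsilon$,

$$DW=\nabla_ye^{-|y|^2/2w^2}\cdot\big[\xi_j'+\lambda_j(y-\xi_j)+O(\varepsilon(1+|y|^2))\big].$$

Replace $|\psi|^2$ by $F^2$ using (13), and integrate by parts in $y$. This yields

$$P[DW](\psi)=\sum_j\big[(\xi_j'+\lambda_jh_j)\cdot\nabla_\xi U-2\lambda_j\varrho\,\partial_\varrho U\big]+O(\mathcal N+\varepsilon),$$

where $U$ is evaluated at $(\rho_0(a_j),\xi_j+h_j)$. Finally, $\frac d{ds}\rho_0(a_j)=-2\lambda_j\rho_0(a_j)+O(\varepsilon)$. Inserting these expressions in (31) gives (29). $\square$

*Proof of Theorem 2.* By the implicit function theorem, the offsets $\xi_j$ are bounded in $C^2$. Since $\nabla\Gamma_j(0,s)=0$ for every $s$, the bracket in (29) is $O(|h_j|^2)$.

Let $z(s)$ be a center, with $L=1$, and fix a small $\nu\ll r_0$. As long as $\mathcal N\le\nu$ and $|h|\le2r_0$, Eqs. (22), (28) and (29) give

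$$\mathcal N^2+\delta|h|^2\lesssim\mathcal H+C\delta\beta,\qquad\frac{d\mathcal H}{ds}\lesssim\mathcal H+C\delta\beta.$$

By (28) and Proposition 4, $\mathcal H(0)\lesssim\delta(D_0+\beta)$. Gronwall's inequality gives (25). For small $\beta_0$, this implies $\mathcal N\le\nu/2$ and $|h|\le r_0$. The minimal value $\mathcal N$ is continuous in $s$, and by (14) any jump of $h$ is $O(\nu)$. So the two conditions persist up to $s=1$. $\square$

### B. Vortex loss

**Theorem 3 (loss).** *Assume (4), fix $\theta>0$, and suppose that $|T_j(s_1)|\ge(1+\theta)T_c$ for some $j$ and $s_1$. Let $\mathcal N(\psi(0),z)^2\le M\delta$ for some $z$ with $|z-a(0)|\le M\varepsilon$. For every $L\ge M+1$ there are $\beta_0,C>0$ such that, if $\beta\le\beta_0$, then at some time $s\le\min(1,s_1+\sqrt\varepsilon)$ there is $z$ with*

$$\mathcal N(\psi(s),z)^2\le C\delta,\qquad\max_k|z_k-a_k(s)|\ge L\varepsilon.$$

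*Proof.* Use Proposition 6 with all $\xi_k=0$. While $\mathcal N\le\nu$ and $|h|\le L+1$, the $\Gamma_k$ and their derivatives are bounded. So (22), (28), (29) and Gronwall's inequality give $\mathcal N^2\le C\delta$. If the conclusion fails, the continuity argument above shows that $\mathcal N^2\le C\delta$ and $|h|<L$ up to time $\min(1,s_1+\sqrt\varepsilon)$.

Choose an interval $I$ of length $\sqrt\varepsilon$ within this range that contains $s_1$. Put $\mathbf e=T_j(s_1)/|T_j(s_1)|$. Take a time-independent $\tilde\chi$, supported in $B_{2\sigma}(a_j(s_1))$, with $\nabla^\perp\tilde\chi=\rho(a_j(s_1))\mathbf e$ in $B_\sigma(a_j(s_1))$. Let $\tilde X=\nabla^\perp\tilde\chi/\rho$. The identity (30) holds for this pair.

Inserting $\psi=Q_zv+g$ and using (13) gives $\mathcal I_{\tilde X}(\psi)=\mathcal I_{\tilde X}(Q_z)+O(\sqrt\Lambda\,\mathcal N)$. On $I$ we have $\tilde X(z_j)=\mathbf e+O(\sqrt\varepsilon)$. Hence (23) and (30) yield

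$$\frac c\delta\frac d{ds}\Pi_{\tilde\chi}(\psi)=\mathbf e\cdot\big[\pi\kappa\nabla\rho_0(a_j)+\nabla_\xi U(\rho_0(a_j),h_j)\big]+O(\sqrt\beta).$$

By (18) and $|z_j-a_j|\lesssim\varepsilon$, the average of the left side over $I$ is $\pi(c/\delta)d_j\rho_0(a_j)\,\mathbf e\cdot a_j'^\perp+O(\sqrt\beta)$, evaluated at $s_1$. Therefore

$$|T_j(s_1)|=-\frac1{|I|}\int_I\mathbf e\cdot\nabla_\xi U\,ds+O(\sqrt\beta)\le T_c+C\sqrt\beta.$$

This is impossible for small $\beta$. $\square$

### C. Consequences for manipulation protocols

The following statements concern protocols satisfying (4), in the limit $\beta\to0$.

*Pinning threshold.* A beam at rest at $\mathbf r$ holds the vortex when its height exceeds

$$\delta_{\rm cr}=\frac{\Omega^2\ln(2/\Omega)\,|\mathbf r|}{2\sqrt{\rho_0}\,K(\rho_0w^2/2)},$$

and does not hold it below this value.

*Straight ramps.* Reference [2] moves the beam radially according to $|\mathbf r|=\frac12r_f[1+\tanh((t-t^*)/\tau)]$. Consider this ramp over any fixed multiple of $\tau$. Its speed is $2|\mathbf r|(1-|\mathbf r|/r_f)/\tau$, and its velocity is perpendicular to $\mathbf v_{\rm pr}$. If $\delta>\delta_{\rm cr}$ along the path, the boundary between success and failure is

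$$\tau_{\rm cr}=\max_{\rm path}\frac{2|\mathbf r|(1-|\mathbf r|/r_f)}{\sqrt{v_{\rm cr}^2-|\mathbf v_{\rm pr}|^2}}.$$

*Fastest transport.* Since $\mathbf v_{\rm pr}$ is azimuthal, (1) bounds the radial speed by $v_{\rm cr}$. The least time needed to move a vortex between two radii is therefore $\int d|\mathbf r|/v_{\rm cr}$. It is approached by spirals whose azimuthal velocity equals $\mathbf v_{\rm pr}$. A beam moving in this way can bring a vortex to radii where the same beam, at rest, could not hold it.

*Braiding.* Suppose that $\delta$ exceeds $\delta_{\rm cr}$ by a fixed margin along a set of collision-free paths. Then Theorem 2 applies when the paths are traversed slowly enough. So any braid of $N$ vortices, of either sign, can be performed.

*Best width.* As $t\to0$, $K(t)\sim\sqrt2\,t\max(f^2)'$. As $t\to\infty$, the tail $1-f^2\sim r^{-2}$ gives

$$q=-\pi\ln t\;\partial_r\frac{e^{-r^2/4t}}{4\pi t}+O(t^{-3/2}),\qquad K(t)\sim\frac{\ln t}{4\sqrt{et}}.$$

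Thus $K$ vanishes at both ends, and a weak beam of given height drags fastest at a finite width.

## V. CONCLUSIONS

For weak beams, the pinning and dragging thresholds computed numerically in [2] are two cases of the single criterion (1). We have proved that this criterion is asymptotically sharp for the full trapped GPE, with any fixed number of vortices and arbitrary smooth separated paths in the bulk of the cloud. Below the threshold, each vortex keeps a predicted offset from its beam throughout the motion, and the sound it emits remains controlled.

The results are asymptotic, and we have not computed their constants. They do not cover the strong beams used in the dragging simulations of [2]. Near the static threshold, the small parameter $\beta$ decreases only like $1/\ln(1/\Omega)$. We have constructed the stable pinned branch for the GPE, but have identified the saddle branch only for the reduced energy.

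Three extensions remain open. One is to remove the condition $c^2\Lambda\ll\delta$, which expresses that the logarithmic inertia of the vortex is unimportant. Another is to treat beams of order-one height, which would require an analogue of [14] for the pinned core. The third is the capture of a free vortex, which depends on the energy lost to sound.

## References

[1] S. Tung, V. Schweikhard, and E. A. Cornell, Phys. Rev. Lett. **97**, 240402 (2006).

[2] M. C. Davis, R. Carretero-González, Z. Shi, K. J. H. Law, P. G. Kevrekidis, and B. P. Anderson, Phys. Rev. A **80**, 023604 (2009); arXiv:0905.2694.

[3] E. C. Samson, K. E. Wilson, Z. L. Newman, and B. P. Anderson, arXiv:1508.05110; B. Gertjerenken, P. G. Kevrekidis, R. Carretero-González, and B. P. Anderson, arXiv:1508.05111.

[4] O. R. Stockdale, M. T. Reeves, and M. J. Davis, Phys. Rev. Lett. **127**, 255302 (2021); arXiv:2102.04712.

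[5] I-K. Liu, S. B. Prasad, A. W. Baggaley, C. F. Barenghi, and T. S. Wood, arXiv:2311.06664.

[6] L. Warszawski, A. Melatos, and N. G. Berloff, Phys. Rev. B **85**, 104503 (2012); arXiv:1203.5133.

[7] I. M. Sigal and F. Ting, St. Petersburg Math. J. **16**, 211 (2005); Y. Strauss and I. M. Sigal, J. Nonlinear Sci. **16**, 123 (2006).

[8] J. E. Colliander and R. L. Jerrard, Int. Math. Res. Not. **1998**, 333; F.-H. Lin and J. X. Xin, Commun. Math. Phys. **200**, 249 (1999); R. L. Jerrard and D. Spirn, Arch. Ration. Mech. Anal. **190**, 425 (2008).

[9] M. del Pino, R. Juneman, and M. Musso, arXiv:2507.18590.

[10] R. L. Jerrard and D. Smets, arXiv:1301.5213; M. Kurzke, J. L. Marzuola, and D. Spirn, arXiv:1510.08093.

[11] M. Duerinckx and S. Serfaty, arXiv:1702.01919.

[12] A. A. Svidzinsky and A. L. Fetter, Phys. Rev. Lett. **84**, 5919 (2000).

[13] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

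[14] P. Gravejat, E. Pacherie, and D. Smets, Proc. London Math. Soc. **125**, 1015 (2022); arXiv:2106.02511.

[15] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[16] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006); C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011); G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).

[17] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994).

[18] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[19] P. Gérard, Contemp. Math. **473**, 129 (2008).
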